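# Optimal Sparsifiers for Stochastic Knapsack and Generalized Assignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the stochastic generalized assignment problem (GAP), each item is active independently with probability $p$. A sparsifier chooses in advance a small set of items that preserves a $1-\varepsilon$ fraction of the expected optimum. Dughmi, Kalayci and Liu obtained polyhedral degree $O(\log^2(1/\varepsilon)/(\varepsilon^3p))$, assuming an oracle for each bin's expected contribution to the optimum. We give a deterministic polynomial-time sparsifier of degree $O(1/(\varepsilon p))$ that uses no oracle. We also prove that degree $\Omega((1-p)/(\varepsilon p))$ is necessary even for a single knapsack. Hence the optimal degree for knapsack, multiple knapsack and GAP is $\Theta(1/(\varepsilon p))$ whenever $p$ is bounded away from $1$. Finally, we show that packing integer programs with two constraints require degree $p^{-\Omega(1/\varepsilon)}$.

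## 1. Introduction

### 1.1 The model

A GAP instance has a set $I$ of items and $m$ bins, with capacities normalized to $1$. In bin $j$, item $i$ has value $v_{ij}\ge0$ and weight $w_{ij}\ge0$. An *assignment* puts each item in at most one bin and respects all capacities. Knapsack and multiple knapsack are special cases.

For $A\subseteq I$, let $F(A)$ be the maximum value of an assignment using only items of $A$. A set of items is *feasible* if some assignment places all of them. Let $\mathcal P$ be the convex hull of the indicator vectors of feasible sets. Following [1], a set $Q\subseteq I$ has *degree at most $d$*, where $d\ge1$, if $\mathbf 1_Q/d\in\mathcal P$. In particular, a union of $d$ feasible sets has degree at most $d$.

The random *active set* $R$ contains each item independently with probability $p$. A *$(1-\varepsilon)$-sparsifier of degree $d$* chooses, without seeing $R$, a possibly random set $Q$ of degree at most $d$ such that
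$$\mathbb E\,F(R\cap Q)\ge(1-\varepsilon)\,\mathbb E\,F(R).$$

### 1.2 Previous results

Sparsification of general stochastic packing problems was studied by Maehara and Yamaguchi [2] and by Dughmi, Kalayci and Patel [3]. To my knowledge, the best previous $(1-\varepsilon)$-sparsifiers for knapsack-type problems are those of Dughmi, Kalayci and Liu [1]:

| Problem | Degree in [1] | Information used |
|---|---|---|
| Knapsack | $O\big(\frac{\log(1/\varepsilon)\log(1/(\varepsilon p))}{\varepsilon p}\big)$ | a sampled estimate of $\mathbb E F(R)$ |
| Multiple knapsack, GAP | $O\big(\frac{\log^2(1/\varepsilon)}{\varepsilon^3p}\big)$ | an oracle for each bin's expected value in the optimum |
| Multiple knapsack, GAP | $O\big(\frac{\log^2(1/\varepsilon)\log m}{\varepsilon^3p}\big)$ | an oracle for $\mathbb E F(R)$ |

The only previous lower bound I know for these problems comes from choosing one of many identical items [3]. That example gives $\Omega(\log(1/\varepsilon)/p)$ for $p\le1/2$, which is the correct order for matroids [3].

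For graph matching with random edges, Behnezhad [4] recently obtained an upper bound of $O(\varepsilon^{-2}p^{-1}+\varepsilon^{-3})$ and a lower bound of $\Omega(1/(\varepsilon p))$. Those results do not concern knapsack constraints.

### 1.3 New results

**Theorem 1.** There is a deterministic polynomial-time algorithm that, given only a GAP instance and an integer $N\ge1$, outputs a union $Q$ of at most $10N+1$ feasible sets with the following property. Let $p\in(0,1]$ satisfy $pN\ge4$, and let each item $i$ be active independently with probability $p_i\ge p$. Then
$$\mathbb E\,F\big(R\cup(I\setminus Q)\big)\le\Big(1+\frac{150}{pN}\Big)\,\mathbb E\,F(R\cap Q).$$
In particular, $N=\lceil150/(\varepsilon p)\rceil$ gives a $(1-\varepsilon)$-sparsifier of degree $O(1/(\varepsilon p))$.

Theorem 1 improves the main theorem of [1] by a factor of $\varepsilon^{-2}\log^2(1/\varepsilon)$ and removes its oracle. It also improves the single-knapsack bound of [1]. The activation probabilities may be unequal and unknown, and the benchmark may treat every unqueried item as active. I have not optimized the constants.

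**Theorem 2.** Let $p\in(0,1)$ and $\varepsilon\in(0,1/2]$. Every $(1-\varepsilon)$-sparsifier for the single knapsack problem, even a randomized one with unbounded running time, has degree at least
$$\frac{1-p}{3168\,\varepsilon p}.$$

So Theorem 1 is optimal up to a constant factor, jointly in $\varepsilon$ and $p$, whenever $p$ is bounded away from $1$. Some such restriction is necessary, because at $p=1$ an optimal solution is itself a query set of degree $1$. I do not determine the exact behavior as $p\to1$.

The authors of [1] ask whether general integer linear programs admit sparsifiers of degree polynomial in $1/p$, $1/\varepsilon$ and "intrinsic structural parameters", independently of the dimensions.

**Theorem 3.** Let $p\in(0,1)$ and $\varepsilon\in(0,1/4]$. Every $(1-\varepsilon)$-sparsifier for $0/1$ packing programs with two constraints and unit values has degree at least $\frac12p^{-\lfloor1/(2\varepsilon)\rfloor}$.

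This answers the question negatively for every structural parameter that is bounded on two-constraint programs, such as column sparsity. It does not exclude bounds that depend on the magnitude of the coefficients.

### 1.4 Ideas and credit

As in [1], we keep light items at each value level, substitute them for missed items, and charge failed substitutions to the optimum. Four new ingredients give the optimal bound.

1. **A greedy first phase replaces the oracle.** It gives each bin a value scale $\rho_j$, with $\sum_j\rho_j=O(\mathbb E F(R\cap Q))$.
2. **We exchange sets of items.** Weights are rounded to powers of two, and we exchange sets of equal total rounded weight. One family of value levels then serves all weight scales.
3. **A failed substitution is retried one level lower.** Each failure costs only an $O(\varepsilon)$ fraction of the relevant scale, so no level has to succeed with high probability.
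4. **Deferred acceptance [5] resolves competition between bins.** Each item prefers the bin in which its scaled size is *smallest*. If the optimum uses a reserved item elsewhere, that use is either large enough to pay for the obstruction or is itself replaceable.

The optimum depends on which substitutes are active. We handle this by switching on one item at a time, in the spirit of the sampling lemma of Clarkson and of Gärtner and Welzl [6, 7]. Theorem 3 uses the standard encoding of an equation by two packing constraints, as in Kulik and Shachnai [8]. An impossibility result for unrestricted set systems appears in [3]. All proofs below are self-contained.

## 2. The algorithm

Call a pair $(i,j)$ *usable* if $w_{ij}\le1$ and $v_{ij}>0$. Other pairs are irrelevant to $F$. A "power of two" may have a negative exponent.

### Phase 1: dense items

For $j=1,\dots,m$, consider the items $i\notin P_1\cup\dots\cup P_{j-1}$ for which $(i,j)$ is usable. Sort them by nonincreasing density $v_{ij}/w_{ij}$, with zero-weight items first.

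- If their total weight is less than $N$, let $P_j$ contain all of them, and put $\rho_j=0$.
- Otherwise, let $P_j$ be the shortest prefix of weight at least $N$, and let $\rho_j$ be the density of its last item.

Put $P=\bigcup_jP_j$ and $\rho=\sum_j\rho_j$. Every $i\in P_j$ satisfies $v_{ij}\ge\rho_jw_{ij}$.

Call a usable pair $(i,j)$ *residual* if $i\notin P$. Every residual pair satisfies $0<v_{ij}\le\rho_jw_{ij}$. For such a pair, define:

- its **size** $s_{ij}$, the least power of two that is at least $w_{ij}$;
- its **fill** $f_{ij}=w_{ij}/s_{ij}\in(1/2,1]$;
- its **cost** $c_{ij}=\rho_js_{ij}$;
- its **rate** $r_{ij}=v_{ij}/c_{ij}\in(0,1]$.

### Phase 2: reserves

If there are no residual pairs, this phase is empty. Otherwise, let $Z$ be the set of powers of two between the smallest size and $1$, inclusive.

Create an empty *list* $\ell(j,a,z)$ for each bin $j$, each $a\in\{1,\dots,N\}$ and each $z\in Z$. Item $i$ is *eligible* for this list if $(i,j)$ is residual and
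$$r_{ij}\ge a/N,\qquad s_{ij}\le z.$$
Each list of bin $j$ ranks its eligible items by increasing fill $f_{ij}$, breaking ties by a fixed order on $I$. Sizes in such a list are measured in bin $j$.

Repeat the following while some item $i$ is held by no list and has not yet applied to every list for which it is eligible.

1. Among the lists for which $i$ is eligible and to which it has not applied, choose a list $\ell(j,a,z)$ with **minimum** cost $c_{ij}$. Item $i$ applies to it.
2. The list ranks its current items together with $i$. It holds the shortest prefix of total size at least $z$ and *rejects* the rest. If no such prefix exists, it holds all of them.

Let $H$ be the set of items held at termination. **Output $Q=P\cup H$.**

If $N>|I|$, there are no residual pairs. Otherwise there are at most $|I|\,mN|Z|$ applications, and $|Z|$ is polynomial in the input length. So the algorithm runs in polynomial time.

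**Lemma 4.** At termination, each list $\ell(j,a,z)$ holds total size less than $2z$. If it has ever rejected item $i$, then it holds total size at least $z$, and every item $e$ it holds satisfies $f_{ej}\le f_{ij}$.

*Proof.* Eligible items have size at most $z$, so a shortest prefix reaching $z$ has size less than $2z$.

Immediately after $i$ is rejected, the held items all precede $i$ and have total size at least $z$. This persists after each later application. Indeed, the candidates preceding $i$ still have total size at least $z$, so the new shortest prefix consists only of such candidates. ∎

**Lemma 5.** The set $Q$ is a union of at most $10N+1$ feasible sets.

*Proof.* Let $Q_j$ consist of $P_j$ and the items held by the lists of bin $j$. Its weight in bin $j$ is less than
$$(N+1)+N\sum_{z\in Z}2z\le5N+1.$$
Partition $Q_j$ into the smallest possible number $t$ of parts of weight at most $1$. Any two parts together weigh more than $1$. If $t\ge2$, the total weight therefore exceeds $t/2$. Hence $t\le10N+1$. Taking one part from each bin gives a feasible set, and $10N+1$ such sets cover $Q$. ∎

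## 3. Proof of Theorem 1

Fix probabilities $p_i\ge p$ with $pN\ge4$. The constructions in this section are used only in the analysis.

### 3.1 The value scales

**Lemma 6.** $\rho\le3\,\mathbb E F(R\cap Q)$.

*Proof.* Fix $j$ with $\rho_j>0$, and let $W=\sum_{i\in P_j\cap R}w_{ij}$. Its mean satisfies $\mu\ge pN\ge4$. Its variance is at most $\mu$, because the weights are at most $1$. Chebyshev's inequality gives
$$\Pr[W<1/2]\le\frac{\mu}{(\mu-1/2)^2}\le\frac{16}{49}<\frac13.$$

If $W\ge1/2$, some subset of $P_j\cap R$ has weight in $[1/2,1]$. To find one, take a single item of weight at least $1/2$ if there is one, and otherwise add items until the total reaches $1/2$. This subset has value at least $\rho_j/2$ in bin $j$.

Thus bin $j$ obtains expected value at least $\rho_j/3$ from $P_j$. The sets $P_j$ are disjoint, so these contributions add. ∎

### 3.2 A relaxed benchmark

If $e\in H$ is held by a list of bin $j$, define its *price* $y_e=c_{ej}$. For $i\notin Q$, put $y_i=\infty$.

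A residual pair $(i,j)$ is **virtual** if $c_{ij}<y_i$. Every other usable pair is **real**. The item of a real pair always belongs to $Q$.

Items apply in order of nondecreasing cost, and only while they are not held. An item that ends up unheld has applied to every list for which it is eligible. Therefore:

> **(∗)** If $(i,j)$ is virtual, then $i$ was rejected by every list of bin $j$ for which it is eligible.

An *$R$-relaxed assignment* is a set of usable pairs such that

- the pairs in each bin have total weight at most $1$, and
- the real pairs have distinct items, all of which belong to $R$.

Virtual pairs consume capacity, but their items need not be active or distinct.

Fix a total order on all sets of usable pairs that ranks sets of larger value first. Let $X(R)$ be the first $R$-relaxed assignment in this order. Let $G(R)$ be its value, and let $U(R)\subseteq R\cap Q$ be the set of items in its real pairs.

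Every assignment of items in $R\cup(I\setminus Q)$ through usable pairs is $R$-relaxed. Hence
$$F\big(R\cup(I\setminus Q)\big)\le G(R).\tag{1}$$

For every item $e$, we also have
$$e\notin U(R\cup\{e\})\quad\Longrightarrow\quad X(R)=X(R\cup\{e\}).\tag{2}$$
Indeed, under this hypothesis $X(R\cup\{e\})$ is $R$-relaxed, and every $R$-relaxed assignment is $(R\cup\{e\})$-relaxed.

Define the random variables
$$V=\sum_{(i,j)\in X(R)\text{ virtual}}c_{ij},\qquad Y=\sum_{e\in U(R)\cap H}y_e.$$
A real pair $(e,j)$ with $e\in H$ has $y_e\le c_{ej}$. So $V+Y$ is at most the total cost of the residual pairs in $X(R)$. Since $c_{ij}\le2\rho_jw_{ij}$ and every bin has weight at most $1$,
$$V+Y\le2\rho.\tag{3}$$

### 3.3 Pools of substitutes

Put
$$b=\lceil4/p\rceil\le N,\qquad\delta=\frac bN\le\frac5{pN},\qquad K=\lfloor1/\delta\rfloor.$$
The *grade* of a virtual pair $(i,j)$ is $\lfloor r_{ij}/\delta\rfloor\in\{0,\dots,K\}$.

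For $1\le k\le K$, the *pool* $L(j,k,z)$ is the set of items held by the $b$ lists $\ell(j,a,z)$ with $(k-1)b<a\le kb$. The pools are pairwise disjoint and do not depend on $R$. Every $e\in L(j,k,z)$ satisfies
$$s_{ej}\le z,\qquad r_{ej}\ge(k-1)\delta,\qquad y_e=\rho_js_{ej}.\tag{4}$$

**Lemma 7.** Suppose $(i,j)$ is virtual, has grade at least $k\ge1$, and has size at most $z\in Z$. Then $L(j,k,z)$ has total size at least $bz$, and each of its items $e$ satisfies $f_{ej}\le f_{ij}$.

*Proof.* Since $r_{ij}\ge k\delta=kb/N$, item $i$ is eligible for all $b$ lists that form the pool. By (∗), all of them rejected it. Apply Lemma 4. ∎

We also need a folklore fact.

**Lemma 8.** Let $z$ be a power of two. A finite multiset of powers of two, each at most $z$ and with sum at least $z$, has a submultiset with sum exactly $z$.

*Proof.* Add the elements in nonincreasing order. Just before an element $s$ is added, both the running sum and $z$ are multiples of $s$. So the running sum cannot jump over $z$. ∎

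### 3.4 Repairing the relaxed assignment

Call an item *free* if it belongs to $(H\cap R)\setminus U(R)$. We keep the real pairs of $X(R)$ and replace virtual pairs with free items.

For each bin $j$, perform the following step for $k=K,K-1,\dots,1$.

1. The *queue* consists of the virtual pairs of $X(R)$ in bin $j$ that have grade at least $k$ and have not yet been removed. If the queue is empty, skip this step.
2. Let $D$ be the total size of the queue, and let $z$ be the power of two with $z\le D<2z$. **Visit** the pool $L(j,k,z)$.
3. If the free items of this pool have total size less than $z$, the visit **fails** and nothing changes.
4. Otherwise the visit **succeeds**. Remove queued pairs of total size exactly $z$. Insert into bin $j$ free items of the pool of total size exactly $z$.

At the end, discard all remaining virtual pairs.

The procedure is well defined. Sizes are less than twice the weights, so $D<2$ and $z\le1$. Every queued size is a power of two that is at most $D$, and hence is at most $z$. Thus $z\in Z$, and Lemma 8 provides both sets in item 4. We choose these sets by a fixed rule that depends only on the queue and on the free items of the visited pool.

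Give a visit to $L(j,k,z)$ the *charge* $\rho_jz$. Let $S$ be the total charge of the successful visits, and let $T$ be the total charge of the failed visits. A successful visit removes virtual pairs whose total cost equals its charge, so
$$S\le V.\tag{5}$$

**Lemma 9.** For every $R$,
$$G(R)-F(R\cap Q)\le\delta\,(V+2S+2T).$$

*Proof.* We first show that the result is an assignment of items in $R\cap Q$. Real pairs use distinct items of $R\cap Q$. Inserted items belong to $R\cap Q$ and are not used by real pairs. No item is inserted twice, because the pools are disjoint and each is visited at most once.

In each exchange, the inserted and removed sets have the same total size. By Lemma 7, every inserted fill is at most every removed fill. Since weight equals fill times size, the weight of the bin does not increase. So all capacities are respected.

Now consider the value. By (4), a successful visit at step $k$ inserts value at least $(k-1)\delta\rho_jz$. We may therefore credit $(k-1)\delta c_{ij}$ to each pair $(i,j)$ that it removes.

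Take a virtual pair $(i,j)\in X(R)$ of grade $g$. Its value is at most $(g+1)\delta c_{ij}$. Let $t_{ij}$ be the number of steps in which it belongs to the queue.

- If it is removed at step $k$, then $t_{ij}=g-k+1$, and its value exceeds its credit by at most $(g-k+2)\delta c_{ij}$.
- If it is discarded at the end, then $t_{ij}=g$, and we lose at most $(g+1)\delta c_{ij}$.

In both cases the loss is at most $(1+t_{ij})\delta c_{ij}$. Finally,
$$\sum_{(i,j)\in X(R)\text{ virtual}}t_{ij}c_{ij}=\sum_{\text{visits}}\rho_jD\le2(S+T).$$
Summing the losses proves the lemma. ∎

### 3.5 Bounding the failed visits

Which pools are visited depends on $X(R)$, and therefore on the activity of the pools themselves. So we cannot apply a concentration bound conditionally on a visit. We use (2) instead.

**Lemma 10.** $2\,\mathbb ET\le2\,\mathbb ES+\mathbb EY$.

*Proof.* Fix a pool $L=L(j,k,z)$ that is visited with positive probability. By Lemma 7 and (4),
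$$\sum_{e\in L}y_e\ge b\rho_jz.\tag{6}$$

For $e\in L$, let $B_e$ be the event that $L$ is visited, $e$ is free, and the free items of $L$ have total size less than $2z$. For every outcome,
$$\sum_{e\in L}y_e\mathbf 1[B_e]\le2\rho_jz\,\mathbf 1[L\text{ is visited}].\tag{7}$$

Fix $e\in L$, and write $R^+=R\cup\{e\}$.

*Claim. If $L$ has a failed visit under $R$, then $e\in U(R^+)$ or $B_e$ occurs under $R^+$.*

Suppose $e\notin U(R^+)$. By (2), $X(R)=X(R^+)$. Hence the free items under $R^+$ are the free items under $R$ together with $e$. The steps of bin $j$ before step $k$ inspect only pools that do not contain $e$, so they run identically under $R$ and $R^+$. Thus $L$ is also visited under $R^+$. There $e$ is free, and the free items of $L$ have total size less than $z+s_{ej}\le2z$. This proves the claim.

By independence, $R^+$ has the distribution of $R$ conditioned on $e\in R$. Each of the events $\{e\in U(R)\}$ and $B_e$ implies $e\in R$. The claim therefore gives
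$$\Pr[L\text{ has a failed visit}]\le\frac{\Pr[e\in U(R)]+\Pr[B_e]}{p_e}.$$

Multiply by $p_ey_e$ and sum over $e\in L$. Using $p_e\ge p$, $pb\ge4$, (6) and (7), we get
$$4\rho_jz\Pr[L\text{ has a failed visit}]\le\mathbb E\sum_{e\in L\cap U(R)}y_e+2\rho_jz\Pr[L\text{ is visited}].$$
This inequality holds trivially for pools visited with probability zero. The pools are disjoint subsets of $H$, so summing over all of them gives
$$4\,\mathbb ET\le\mathbb EY+2\,\mathbb E(S+T).$$
Rearranging proves the lemma. ∎

### 3.6 Conclusion

Combining Lemmas 9 and 10 with (5) and (3),
$$\mathbb EG(R)-\mathbb EF(R\cap Q)\le\delta\,\mathbb E(V+4S+Y)\le\delta\,\mathbb E(5V+Y)\le10\delta\rho.$$
By Lemma 6 and $\delta\le5/(pN)$, the right side is at most $\frac{150}{pN}\mathbb EF(R\cap Q)$. Together with (1) and Lemma 5, this proves the main statement of Theorem 1.

For $N=\lceil150/(\varepsilon p)\rceil$, monotonicity of $F$ gives
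$$\mathbb EF(R\cap Q)\ge\frac{\mathbb EF(R)}{1+\varepsilon}\ge(1-\varepsilon)\,\mathbb EF(R).\qquad∎$$

## 4. Proof of Theorem 2

We build an instance in which the total weight of the active small items is spread over a fine grid. An optimal solution needs a large item that exactly fills the remaining space. A query set of low degree contains too few large items to supply one reliably.

**Proposition 11.** For every $p\in(0,1)$ and $d\ge1$, there is a single-knapsack instance with $\mathbb EF(R)>0$ in which every set $Q$ of degree at most $d$ satisfies
$$\mathbb EF(R\cap Q)\le\Big(1-\frac{1-p}{1056\,(pd+1)}\Big)\mathbb EF(R).$$

*Proof.* Put $q=\min(p,1-p)$ and $M=\lceil10/(1-p)\rceil\le11/(1-p)$. Choose the integer $J$ with
$$16(pd+1)\le2^J<32(pd+1),$$
and put $h=2^{-J}$. The knapsack has capacity $3M$, which we leave unnormalized. There are two kinds of items.

- **Small items.** For $k=1,\dots,J$, there are $n_k=\lceil k/q\rceil$ items of weight $2^{-k}$ and value $2\cdot2^{-k}$.
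- **Large items.** For each *type* $t\in h\mathbb Z\cap[0,M]$, there are $\lceil3/p\rceil$ items of weight $3M-t$ and value $M-t$.

No two large items fit together. Hence a set of degree at most $d$ contains at most $d$ large items. Fix such a set $Q$.

*The active small weight.* Let $A_k$ be the number of active small items of weight $2^{-k}$, and let $W=\sum_kA_k2^{-k}\in h\mathbb Z$. Since $q\le1/2$ and $p/q\le1/(1-p)$,
$$\mathbb EW\le p\sum_{k\ge1}\Big(\frac kq+1\Big)2^{-k}=\frac{2p}q+p\le\frac{5p}{2q}\le\frac M4.\tag{8}$$

Next we bound $\Pr[W=x]$ for a fixed $x$. If $W=x$, then for every $k\in\{1,\dots,J\}$,
$$x-\sum_{l=k}^JA_l2^{-l}\in2^{-(k-1)}\mathbb Z.$$
Given $A_{k+1},\dots,A_J$, this condition allows at most one parity of $A_k$. Either parity has probability at most
$$\frac{1+|1-2p|^{n_k}}2=\frac{1+(1-2q)^{n_k}}2\le\frac{1+e^{-2k}}2.$$
Revealing $A_J,\dots,A_1$ in this order gives
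$$\Pr[W=x]\le2^{-J}\prod_{k\ge1}(1+e^{-2k})\le2h.\tag{9}$$

*The value of a solution.* Suppose $W\le M$. A solution of active items containing a large item of type $t$ has value at most
$$M-t+2\min(W,t)=M+W-|W-t|.\tag{10}$$
A solution with no large item has value at most $2W$, which equals (10) with $t=M$. On the other hand, if a large item of type $W$ is active, then $F(R)\ge M+W$.

*The loss.* Let $\Theta$ consist of $M$ and the types of the large items in $R\cap Q$. It is independent of $W$, and $\mathbb E|\Theta|\le pd+1$. Consider three bad events.

- $W>M$. By (8), this has probability at most $1/4$.
- $W\le M$ and no large item of type $W$ is active. This has probability at most $e^{-3}<1/8$.
- $W\in\Theta$. By (9), this has probability at most $2h(pd+1)\le1/8$.

With probability at least $1/2$, none of them occurs. In that case $F(R)\ge M+W$, while (10) gives $F(R\cap Q)\le M+W-h$. Since $F(R)\ge F(R\cap Q)$ always, the expected loss is at least $h/2$.

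Finally, $\mathbb EF(R)\le M+2\,\mathbb EW\le3M/2$. The relative loss is therefore at least
$$\frac h{3M}\ge\frac{1-p}{32\cdot33\,(pd+1)}.\qquad∎$$

*Proof of Theorem 2.* Consider a $(1-\varepsilon)$-sparsifier of degree $d$. Averaging Proposition 11 over its choice of $Q$ gives
$$pd+1\ge\frac{1-p}{1056\,\varepsilon}.$$

Now take $n$ items of unit value, each of which fills the knapsack. Then $|Q|\le d$, so $\mathbb EF(R\cap Q)\le pd$, while $\mathbb EF(R)\to1$ as $n\to\infty$. Hence $pd\ge1-\varepsilon\ge1/2$. It follows that $3pd\ge pd+1$, which gives the stated bound. ∎

## 5. Proof of Theorem 3

For a $0/1$ packing program, the items are the variables, and the feasible sets are the supports of feasible solutions. The function $F$ and the degree are defined as before.

Let $k=\lfloor1/(2\varepsilon)\rfloor\ge2$. Create $n$ groups of $k$ items, all of value $1$. In group $g\in\{1,\dots,n\}$, give $k-1$ items the label $\lambda_i=k^g$, and give the remaining item the label $\lambda_i=-(k-1)k^g$.

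The labels of any set $A$ sum to $\sum_g\gamma_gk^g$, where the $\gamma_g$ are integers with $|\gamma_g|\le k-1$. Moreover, $\gamma_g=0$ exactly when $A$ contains all or none of group $g$. Since $\sum_{g'<g}(k-1)k^{g'}<k^g$, the highest nonzero term cannot be cancelled. So the labels of $A$ sum to zero if and only if $A$ is a union of groups.

Put $\Lambda=k\max_i|\lambda_i|$, and impose the two packing constraints
$$\sum_{i\in A}(\Lambda+\lambda_i)\le k\Lambda,\qquad\sum_{i\in A}(\Lambda-\lambda_i)\le k\Lambda.$$
All coefficients are positive. The feasible sets are as follows.

- Adding the constraints shows that every feasible set has at most $k$ items.
- Every set of at most $k-1$ items is feasible, because $(k-1)(1+1/k)\Lambda\le k\Lambda$.
- A set of exactly $k$ items is feasible if and only if its labels sum to zero, that is, if and only if it is a group.

A set $Q$ of degree at most $d$ has at most $dk$ items, so it contains at most $d$ complete groups. Each group is fully active with probability $p^k$. Hence
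$$\mathbb EF(R\cap Q)\le k-1+dp^k.$$

As $n\to\infty$, the probability that some group is fully active tends to $1$, so $\mathbb EF(R)\to k$. A $(1-\varepsilon)$-sparsifier of degree $d$ must therefore satisfy
$$dp^k\ge1-\varepsilon k\ge\tfrac12.\qquad∎$$
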